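\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\def\NN{{\mathbb N}}\def\RR{{\mathbb R}}\def\TT{{\mathbb T}}\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}\def\EE{{\mathbb E}}
\def\A{{\mathcal A}}\def\D{{\mathcal D}}\def\cH{{\mathcal H}}\def\cL{{\mathcal L}}\def\cP{{\mathcal P}}
\def\eps{\epsilon}
\def\Re{\operatorname{Re}}\def\SL{\operatorname{SL}}\def\vol{\operatorname{vol}}
\def\covol{\operatorname{covol}}\def\dist{\operatorname{dist}}
\numberwithin{equation}{section}

\title{Smallest denominators on sparse grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC (2020): 11K60, 11J13, 37A17}

\begin{document}

\begin{abstract}
Place a set of size $\delta$ at a random point of the grid $x_0+N^{-1}\ZZ^n$. Marklof [Bull. Lond. Math. Soc. 56 (2024)] proved that the smallest denominator of the rational points in this set has a limit distribution and convergent moments, provided $N\gg\delta^{-1}$. We give a necessary and sufficient condition for his limit law to hold along an arbitrary sequence $(N,\delta,x_0)$. In particular, for $n\geq2$ it holds uniformly in $x_0$ if and only if $N\delta^{n/(n+1)}\to\infty$. We also determine exactly when the moment of order $\alpha$, $0<|\alpha|<n+1$, converges uniformly in $x_0$. The threshold is $N=\delta^{-\max(n,|\alpha|)/(n+1)}$, up to explicit logarithmic and divisor factors. The main ingredient is a sharp equidistribution theorem for translated rational points on expanding horospheres.
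\end{abstract}

\maketitle

\section{Introduction (the one-dimensional case)}

For a bounded interval $\A$ of length $|\A|>0$, let $q_{\min}(x,\delta,\A)$ be the smallest denominator of a fraction in $x+\delta\A$. Chen and Haynes \cite{CH} showed that its mean over $x\in[0,1)$ is asymptotic to $\frac{16}{\pi^2}(|\A|\delta)^{-1/2}$. The Kruyswijk--Meijer conjecture, proved by Balazard and Martin \cite{BM} and refined by Shparlinski \cite{Sh}, gives the same asymptotics for the mean over the points $x=j/N$, when $\delta=1/N$ and $\A=(0,1]$.

Marklof \cite{M} found the law behind both results. There is an explicit probability density $\eta$ such that, for any interval $\D\subset[0,1)$, $L>0$ and $|\Re\alpha|<2$,
\begin{equation}\label{law1}
\frac{\#\{j\in\ZZ\cap N\D:\delta^{1/2}q_{\min}(x_0+j/N,\delta,\A)>L\}}{N|\D|}\to\int_{L|\A|^{1/2}}^\infty\eta(s)\,ds,
\end{equation}
\begin{equation}\label{mom1}
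\frac{(|\A|\delta)^{\alpha/2}}{N|\D|}\sum_{j\in\ZZ\cap N\D}q_{\min}(x_0+j/N,\delta,\A)^\alpha\to\int_0^\infty s^\alpha\eta(s)\,ds
\end{equation}
as $\delta\to0$ with $x_0$ fixed and $N\gg\delta^{-1}$. The last hypothesis means that the sampled intervals cover a positive proportion of the circle. Our aim is to find out exactly how far it can be relaxed, in every dimension.

Throughout, $(N,\delta,x_0)$ runs through an arbitrary sequence with $N\in\NN$ and $\delta\to0$. Limits are taken along this sequence, and finitely many of its terms may be discarded. The letter $\ell$ denotes a prime.

\begin{prop}\label{P1}
Let $(k,b)\in\ZZ^2\setminus\{0\}$ minimise
$D=(k^2N^2\delta+(kNx_0+b)^2\delta^{-1})^{1/2}$.
Then \eqref{law1} holds for all $\A,\D,L$ if and only if
\[
D\to\infty\qquad\text{and}\qquad\sum_{\ell\mid N,\ \ell\nmid k,\ \ell>D^\theta}\frac1\ell\to0\quad\text{for every }\theta>0.
\]
\end{prop}

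Thus \eqref{law1} holds for all shifts if $N\to\infty$ and $N^2\delta$ grows faster than every power of $\log N$. No fixed power is enough when $N$ is a primorial. The moments are more sensitive to the divisors of $N$.

\begin{prop}\label{P2}
Let $\alpha$ be real with $0<|\alpha|<2$. Then \eqref{mom1} holds for all $\A,\D$, uniformly in $x_0$, if and only if
\[
\frac{1}{N\delta^{|\alpha|/2}}\sum_{q\mid N}\frac{\varphi(q)}{q^{|\alpha|}}\to0 .
\]
\end{prop}

For $\alpha=1$ this shows that the Kruyswijk--Meijer asymptotics persists with only $\delta^{-1/2-\eps}$ sample points in place of $\delta^{-1}$.

Propositions \ref{P1} and \ref{P2} are the case $n=1$ of our main results, Proposition \ref{Plaw} in Section \ref{secLaw} and Proposition \ref{Pmom} in Section \ref{secMom}. These are the sharp forms of \cite[Propositions 5 and 6]{M}. Both rest on an equidistribution theorem in the space of lattices, which also covers the pigeonhole statistics of Farey fractions. We reduce it to prime power denominators in Section \ref{secEqui} and complete its proof in Section \ref{secPrime}.

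The closest earlier work on sparse grids is that of Burrin, Shapira and Yu \cite{BSY} on the points $x_0+j/N+\mathrm i\delta$ of the modular surface. They prove equidistribution for all shifts when $\delta\gg N^{-\beta}$ with $\beta<\frac{64}{39}$. They reach $\beta<2$ under the Ramanujan conjecture, or for rational shifts with a mild restriction on $N$, and give counterexamples at and beyond $\beta=2$. Joint equidistribution with $j/N$, which is needed for general $\D$, was proved for $x_0=0$, $\delta=1/N$ by Einsiedler, Luethi and Shah \cite{ELS}; see \cite{BSY} for further references. In higher dimensions, Einsiedler, Mozes, Shah and Shapira \cite{EMSS} found the singular limit of the unshifted primitive points at the critical scale $N=\delta^{-n/(n+1)}$.

We regard the grid as part of a Hecke orbit with a moving base point. Hecke neighbours of lattices high in the cusp were studied by Solan and Yifrach \cite[Section 5]{SY}, who also point to an equidistribution statement of the kind proved in Step 1 of Section \ref{secPrime}. For $n=1$, prime $N$ and a fixed base point, Fouvry, Kowalski and Michel \cite{FKM} proved the equidistribution of Hecke orbits with algebraic weights by amplification. We use instead the invariance of a Hecke orbit under the stabiliser of its base point, as in Eskin and Oh \cite{EO}. We combine it with Furstenberg's principle \cite{F} that independent processes are disjoint from systems of zero entropy, familiar from the deduction of Sarnak's conjecture from Chowla's. The argument gives no rate of convergence.

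\section{Discrete sampling in arbitrary dimension}\label{secLaw}

A \emph{test set} is a bounded subset of $\RR^n$ with non-empty interior and boundary of measure zero. In what follows $\A\subset\RR^n$ and $\D\subset[0,1)^n$ are test sets, and $q_{\min}(x,\delta,\A)$ is the least $q\in\NN$ such that $q^{-1}\ZZ^n$ meets $x+\delta\A$. Put
\[
d=n+1,\qquad Q=\delta^{-n/d},\qquad T=N/Q .
\]
The symbols $\PP$ and $\EE$ refer to a uniformly distributed $j\in\{0,\dots,N-1\}^n$.

We recall the setting of \cite{M}. Let $G=\SL(d,\RR)$, and let $X=\SL(d,\ZZ)\backslash G$ be the space of unimodular lattices, with Haar probability measure $\mu$. Set
\begin{gather*}
h(x)=\begin{pmatrix}1_n&0\\-x&1\end{pmatrix},\qquad a(Q)=\begin{pmatrix}Q^{1/n}1_n&0\\0&Q^{-1}\end{pmatrix},\\
g=h(x_0)a(Q),\qquad \cL_j=\ZZ^dh(j/N)g .
\end{gather*}
For $\cL\in X$ let $t_\A(\cL)$ be the least $t>0$ such that $(ty,t)\in\cL$ for some $y\in\A$. Since $(p,q)h(x)a(Q)=(Q^{1/n}(p-qx),q/Q)$, we have
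\[
Q^{-1}q_{\min}(x_0+j/N,\delta,\A)=t_\A(\cL_j).
\]
The limit law in question is
\begin{equation}\label{law}
\frac{\#\{j\in\ZZ^n\cap N\D:q_{\min}(x_0+j/N,\delta,\A)>LQ\}}{N^n\vol\D}\to E_\A(L):=\mu\{t_\A>L\}.
\end{equation}
Clearly $E_\A(L)$ decreases from $1$ to $0$ on $(0,\infty)$. If $\A'$ is the image of $\A$ under an affine map of determinant $c>0$, the invariance of $\mu$ gives
\begin{equation}\label{scale}
E_{\A'}(L)=E_\A(c^{1/d}L).
\end{equation}

All the $\cL_j$ contain the lattice $\Lambda=\Lambda(N,g)=(\ZZ^n\times N\ZZ)g$, of covolume $N$. We write its elements, and those of its dual $\Lambda^*$, as
\begin{equation}\label{coord}
\begin{split}
[p,q]&=(p,Nq)g=\big(Q^{1/n}(p-qNx_0),\,qT\big),\\
[k,b]^*&=\big(Q^{-1/n}k,\,Q(b/N+k\cdot x_0)\big),
\end{split}
\end{equation}
with $p,k\in\ZZ^n$ and $q,b\in\ZZ$, so that $[p,q]\cdot[k,b]^*=p\cdot k+qb$. Choose a shortest non-zero vector $w=[k_0,b_0]^*$ of $\Lambda^*$ and put
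\[
W=w^\perp,\qquad D=N|w|=\covol(\Lambda\cap W).
\]
We denote successive minima by $\lambda_i$. For any discrete set $S$, $\lambda_1(S)$ is the least length of a non-zero element, or $\infty$ if there is none.

\begin{prop}\label{Plaw}
The following are equivalent.
\begin{enumerate}
\item[(i)] \eqref{law} holds for all test sets $\A,\D$ and all $L>0$.
\item[(ii)] \eqref{law} holds for $\D=[0,1)^n$, all convex test sets $\A$ and all $L>0$.
\item[(iii)] We have
\begin{gather}
\lambda_1(\Lambda)\to\infty,\tag{C1}\label{C1}\\
\sum_{\ell\mid N,\ \ell\nmid k_0,\ \ell>D^\theta}\frac1\ell\to0\quad\text{for every }\theta>0.\tag{C2}\label{C2}
\end{gather}
\end{enumerate}
\end{prop}

The proof needs two lemmas, which hold for any $g\in G$ if $[k,b]^*$ is defined by the pairing above. We use the following facts about a lattice $\Delta$ of rank $m$ \cite{C}. One has $\lambda_1\cdots\lambda_m\asymp\covol\Delta$ and $\lambda_i(\Delta)\lambda_{m+1-i}(\Delta^*)\asymp1$. There is a \emph{reduced basis}, with lengths $\asymp\lambda_i$. Any ball of radius $R$ contains $\ll\prod_i(1+R/\lambda_i)$ lattice points. In particular $D\gg\lambda_1(\Lambda)^n$, so \eqref{C1} implies $D\to\infty$, and also $N\to\infty$.

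\begin{lem}\label{L1}
{\rm(a)} Let $x=r^{-1}[p,q]$ have order $r\mid N$ modulo $\Lambda$. Then $\PP(x\in\cL_j)$ is $r^{-n}$ if $\gcd(q,r)=1$, and $0$ otherwise.

{\rm(b)} We have $[k,b]^*\in\cL_j^*$ if and only if $k\cdot j\equiv b\bmod N$. With $s=\gcd(k,N)$, this has probability $s/N$ if $s\mid b$, and $0$ otherwise.

{\rm(c)} Let $V$ be a subspace of codimension $1\le c\le n$ spanned by vectors of $\Lambda$. Put $q_V=\gcd\{q:[p,q]\in V\}$, and let $N_V$ be the largest divisor of $N$ coprime to $q_V$. Then the index $r_V(j)$ of $\Lambda\cap V$ in $\cL_j\cap V$ has the same law as $\gcd(j_1,\dots,j_c,N_V)$. Moreover $q_W=\gcd(k_0)$.

{\rm(d)} If $\Delta$ has rank $m$ and $u$ is a shortest non-zero vector of $\Delta^*$, then
\[
\#\{x\in\Delta:x\cdot u\ne0,\ |x|\le R\}\ll R^m/\covol\Delta\qquad(R>0).
\]
\end{lem}

\begin{proof}
We have
\begin{equation}\label{cyc}
\cL_j=\Lambda+\ZZ\,N^{-1}[-j,1],
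\end{equation}
so $\cL_j/\Lambda$ is cyclic of order $N$. This gives (b). It also shows that $x\in\cL_j$ if and only if $p+qj\equiv0\bmod r$. As $\gcd(p,q,r)=1$, (a) follows.

For (c), note that $r_V(j)\mid N$, and that a divisor $r$ of $N$ divides $r_V(j)$ if and only if $[-j,1]\in(\Lambda\cap V)+r\Lambda$. The image of $\Lambda\cap V$ in $\Lambda/r\Lambda$ has $r^{d-c}$ elements. Of these, $r^{n-c}$ have last coordinate $1$ if $\gcd(r,q_V)=1$, and none otherwise. So $\PP(r\mid r_V(j))$ is $r^{-c}$ if $r\mid N_V$ and $0$ otherwise, which determines the law. The value of $q_W$ follows from $\gcd(k_0,b_0)=1$.

The set in (d) is empty unless $R\ge|u|^{-1}\gg\lambda_m(\Delta)$, and then the general counting bound applies.
\end{proof}

\begin{lem}\label{L2}
Suppose $D\to\infty$. If \eqref{C2} holds, then $\PP(r_W(j)>D^{1/2})\to0$. If it fails, then $\limsup\PP(r_W(j)\ge D)>0$.
\end{lem}

\begin{proof}
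Assume \eqref{C2}. By Lemma \ref{L1}(c), the probability that $r_W$ has a prime factor above $D^\theta$ tends to zero. The logarithm of the part of $r_W$ composed of the other primes has mean at most $\sum_{\ell\le D^\theta}\frac{\log\ell}{\ell-1}\ll\theta\log D$. Apply Markov's inequality and let $\theta\to0$.

If \eqref{C2} fails, the sum exceeds some $c>0$ along a subsequence, for some $\theta$. Its terms tend to zero uniformly. Hence the primes in it can be split into $m=\lceil1/\theta\rceil$ classes, each with reciprocal sum at least $c/(2m)$. These primes divide $r_W$ independently, with probability $1/\ell$. With probability at least $(1-\exp(-c/(2m)))^m$ every class contains a divisor of $r_W$, and then $r_W\ge D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Plaw}]
A lattice on the boundary of $\{t_\A>L\}$ has a non-zero point on the boundary of the cone $\{(ty,t):y\in\A,\ 0<t\le L\}$. By Siegel's mean value formula such lattices form a null set. Thus (iii)$\Rightarrow$(i) follows from Proposition \ref{Pequi} in Section \ref{secEqui}. Since (i)$\Rightarrow$(ii) is trivial, assume (ii). We first show that the following cannot happen along a subsequence.
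\begin{itemize}
\item[($*$)] There are constants $R,c>0$ and unit vectors $u\to u_\infty$, independent of $j$, such that with probability at least $c$ the lattice $\cL_j^*$ contains a non-zero multiple of $u$ of length at most $R$.
\end{itemize}
On this event $\cL_j$ misses the set $\{x:0<|x\cdot u|<1/R\}$. If $u_\infty=(0,\pm1)$, let $\A$ be a ball of radius $1/\eps$ and $L=1/(2R)$. Otherwise let $\A$ be a ball of radius $\eps$ about a point $y$ with $(y,1)\cdot u_\infty=2\eps$, and $L=1/(4R\eps)$. In both cases we eventually have $t_\A(\cL_j)>L$ on the event, so $E_\A(L)\ge c$. But \eqref{scale} shows that $E_\A(L)\to0$ as $\eps\to0$. This rules out ($*$).

Suppose \eqref{C1} fails. Taking multiples of short vectors, we find along a subsequence vectors $v\in\Lambda$ with $v\to v_\infty\ne0$, where the last coordinate of $v_\infty$ is non-negative. If $v_\infty=(ty,t)$ with $t>0$, then $E_\A(2t)=0$ for every ball $\A$ about $y$, contrary to \eqref{scale}. So $v_\infty=(y,0)$. For $n=1$ this gives ($*$), because $\cL_j^*$ is $\cL_j$ rotated by a right angle.

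For $n\ge2$ choose orthonormal coordinates in $\RR^n$ with $y=(s,0,\dots,0)$, $s>0$. Let $\A=[0,\eps^{1-n}]\times[0,\eps]^{n-1}$. By \eqref{scale} there are $0<L_1<L_2$, independent of $\eps$, with $E_\A(L_1)-E_\A(L_2)\ge\frac12$. Put $\A'=[-2s/L_1,2s/L_1]\times[-2\eps,2\eps]^{n-1}$. If $(tz,t)\in\cL_j$ with $z\in\A$ and $L_1<t\le L_2$, subtract the bounded multiple $\lfloor tz_1/s\rfloor v$. Far enough along the sequence, the resulting point shows that $t_{\A'}(\cL_j)\le2L_2$. Hence $E_{\A'}(2L_2)\le\frac12$, which contradicts \eqref{scale} for small $\eps$. This proves \eqref{C1}.

Finally, the primitive vectors of $\cL_j^*$ on $\RR w$ have length $\covol(\cL_j\cap W)=D/r_W(j)$. If \eqref{C2} failed, Lemma \ref{L2} would therefore give ($*$).
\end{proof}

\begin{prop}\label{Punif}
The law \eqref{law} holds for all $\A,\D,L$, uniformly in $x_0$, if and only if $T=N\delta^{n/(n+1)}\to\infty$ and, in the case $n=1$ only,
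\begin{equation}\label{extra}
\sum_{\ell\mid N,\ \ell>T^\theta}\frac1\ell\to0\quad\text{for every }\theta>0 .
\end{equation}
\end{prop}

\begin{proof}
Uniform convergence means convergence for every sequence of shifts. By \eqref{coord}, $\lambda_1(\Lambda)\ge\min(Q^{1/n},T)$, with equality for $x_0=0$. So \eqref{C1} holds for all shifts if and only if $T\to\infty$, which we now assume.

If $k_0=0$, the sum in \eqref{C2} is empty. Otherwise $D\ge NQ^{-1/n}$. For $n\ge2$ this is at least $N^{1/2}$, and \eqref{C2} holds because $N$ has $O(\log N)$ prime factors. For $n=1$ it equals $T$, so \eqref{extra} implies \eqref{C2}. Conversely, let $n=1$ and $x_0=0$. For terms with $T<Q$, the sums in \eqref{C2} and \eqref{extra} coincide. For the other terms $T\ge N^{1/2}$, and \eqref{extra} is automatic.
\end{proof}

The threshold is sharp for every fixed $x_0$. Indeed, Dirichlet's theorem gives infinitely many $N$ with $\dist(Nx_0,\ZZ^n)\ll N^{-1/n}$, and along these \eqref{C1} fails if $T$ is any constant.

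\section{Convergence of moments}\label{secMom}

For $|\Re\alpha|<d$ we now ask when
\begin{equation}\label{mom}
\frac{Q^{-\alpha}}{N^n\vol\D}\sum_{j\in\ZZ^n\cap N\D}q_{\min}(x_0+j/N,\delta,\A)^\alpha\to M_\A(\alpha):=\int_Xt_\A^\alpha\,d\mu .
\end{equation}
The integral is finite in this range \cite{M}. For $\Re\alpha=0$, \eqref{mom} follows from \eqref{law}. Let $J_n(q)$ be the number of points of order $q$ in $\TT^n=\RR^n/\ZZ^n$. For real $\alpha\ne0$ define
\[
\Theta_\alpha=\begin{cases}
N^{-n}\sum_{q\mid N}J_n(q)\,(Q/q)^{|\alpha|}&\text{if $\alpha<0$ or $n=1$,}\\
Q^{\max(1,\alpha/n)}/N&\text{if $n\ge2$, $\alpha>0$, $\alpha\ne n$,}\\
Q\log(2N)/\varphi(N)&\text{if $\alpha=n=2$,}\\
Q\log(2N)/N&\text{if $\alpha=n\ge3$.}
\end{cases}
\]
In the first case we can also write $\Theta_\alpha=T^{-|\alpha|}\,\EE\gcd(j,N)^{|\alpha|}$.

\begin{prop}\label{Pmom}
For real $\alpha$ with $0<|\alpha|<n+1$, the following are equivalent.
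\begin{enumerate}
\item[(i)] \eqref{mom} holds for all test sets $\A,\D$, uniformly in $x_0$.
\item[(ii)] \eqref{mom} holds for $x_0=0$, $\D=[0,1)^n$ and all balls $\A$.
\item[(iii)] $\Theta_\alpha\to0$.
\end{enumerate}
In this case {\rm(i)} also holds for all complex exponents with real part $\alpha$.
\end{prop}

By the divisor bound, (iii) holds if $N\ge\delta^{-\max(n,|\alpha|)/(n+1)-\eps}$, and it fails if $N\ll\delta^{-\max(n,|\alpha|)/(n+1)}$.

Put $\sigma=|\Re\alpha|$. The cone of height $t$ over $\A$ lies within distance $O(t)$ of the origin and contains a ball of radius $\gg t$. Hence
\begin{equation}\label{sand}
\lambda_1(\cL)\ll t_\A(\cL)\ll\lambda_d(\cL)\ll\lambda_1(\cL^*)^{-1}.
\end{equation}
Given \eqref{law}, the limit \eqref{mom} therefore follows from the uniform integrability of $\lambda_1(\cL_j)^{-\sigma}$ when $\Re\alpha<0$, and of $\lambda_1(\cL_j^*)^{-\sigma}$ when $\Re\alpha>0$. For $n=1$ these variables coincide. Recall that a sequence $Y^{-\sigma}$ is uniformly integrable if $\PP(Y\le\eps)\ll\eps^{\sigma_1}+\psi(\eps)$ on $(0,1)$, with $\sigma_1>\sigma$ fixed and $\int_0^1\psi(\eps)\eps^{-\sigma-1}d\eps\to0$. The next lemma disposes of all vectors outside one hyperplane.

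\begin{lem}\label{L3}
Let $0<\eps<1$.

{\rm(a)} If $D\to\infty$ and
\begin{equation}\label{few}
\sum_{\ell\mid N}\frac{\log\ell}{\ell}\ll\log\log D,
\end{equation}
then $\PP(\lambda_1(\cL_j\setminus W)\le\eps)\ll\eps^d\log(2/\eps)$.

{\rm(b)} If $n\ge2$ and $v$ is a shortest non-zero vector of $\Lambda$, then $\PP(\lambda_1(\cL_j^*\setminus v^\perp)\le\eps)\ll\eps^d$.
\end{lem}

The left side of \eqref{few} is always $O(\log\log3N)$, so \eqref{few} holds when $D$ exceeds a fixed positive power of $N$.

\begin{proof}
By Lemma \ref{L1}(b) and (d), the probability in (b) is $\ll\sum_{s\mid N}\frac sN\cdot N(\eps/s)^d\ll\eps^d$. By Lemma \ref{L1}(a), the probability in (a) is at most
\begin{equation}\label{vol}
\sum_{r\mid N}r^{-n}\,\#\{[p,q]\in\Lambda\setminus W:|[p,q]|\le\eps r,\ \gcd(q,r)=1\}.
\end{equation}
Each term is $\ll\eps^dr/N$ by Lemma \ref{L1}(d). Put $z=(\log D)^{1/2}$. From \eqref{few} and Mertens' theorem we obtain in turn
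\[
\sum_{\ell\mid N,\ \ell>z}\frac1\ell\ll1,\qquad\sum_{s\mid N}\frac1s\ll\log\log D,\qquad\sum_{s\mid N}\frac{\log s}{s}\ll(\log\log D)^2 .
\]
The second bound settles the case $\eps\le1/\log D$. The third shows that the terms with $N/r>D^{1/2}$ contribute $O(\eps^d)$ to \eqref{vol}.

Let then $\eps>1/\log D$ and $r\ge ND^{-1/2}$, and put $\Pi=\prod_{\ell\le z}\ell\le4^z$. We have $\lambda_d(\Pi\Lambda)\ll\Pi N/D\ll\eps r$. So each coset of $\Pi\Lambda$ has $\ll(\eps r)^d/(\Pi^dN)$ points of length at most $\eps r$. The condition $\gcd(q,r)=1$ leaves at most
\[
\Pi^d\prod_{\ell\mid r,\ \ell\le z}(1-1/\ell)\ll\Pi^d\varphi(r)/r
\]
cosets, by the first bound. The term is thus $\ll\eps^d\varphi(r)/N$, and $\sum_{r\mid N}\varphi(r)=N$.
\end{proof}

We now prove Proposition \ref{Pmom}. The implication (i)$\Rightarrow$(ii) is trivial.

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)} when $\alpha<0$ or $n=1$]
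Take any sequence of shifts. Since $\Theta_\alpha\ge T^{-\sigma}$, we have $T\to\infty$. If $n=1$ and $\sigma'=\min(\sigma,1)$, then
\[
\prod_{\ell\mid N}\Big(1+\frac{\ell^{\sigma'}-1}{\ell}\Big)\le\EE\gcd(j,N)^\sigma\le T^\sigma,
\]
and therefore
\begin{equation}\label{few1}
\sum_{\ell\mid N}\ell^{\sigma'-1}\ll\log T .
\end{equation}
This implies \eqref{extra}. So \eqref{law} holds in every dimension, and it remains to show that $\lambda_1(\cL_j)^{-\sigma}$ is uniformly integrable.

Suppose first that $N\delta\ge1$. If $\lambda_1(\cL_j)\le\eps<1$, then for some $1\le q\le\eps Q$ the point $x_0+j/N$ lies within $\eps Q^{-1/n}/q$ of $q^{-1}\ZZ^n$. This radius is at least $\delta\ge1/N$, so each $q$ contributes a probability $O(\eps^n/Q)$. The total is $O(\eps^d)$, as required.

Now let $N\delta<1$. By \eqref{coord}, $\lambda_1(\Lambda)\ge T$ and $D\ge NQ^{-1/n}$. For $n\ge2$ we get \eqref{few} from $D\ge N^{1/2}$. For $n=1$ we get it from $D\ge T$ and \eqref{few1}, on splitting the sum at $\ell=(\log T)^{2/\sigma'}$. Lemma \ref{L3}(a) thus deals with the vectors outside $W$. Let $V$ be the line through a shortest non-zero vector of $\Lambda\cap W$. By Lemma \ref{L1}(c),
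\[
\EE\,\lambda_1(\cL_j\cap V)^{-\sigma}\le T^{-\sigma}\,\EE\,r_V(j)^\sigma\le\Theta_\alpha\to0 .
\]

It remains to treat $W\setminus V$ when $n\ge2$. Let $\lambda\le\lambda'$ be the first two minima of $\Lambda\cap W$, attained at $[p,q]$ and $[p',q']$. If $q=q'=0$, then $\lambda'\ge Q^{1/n}$. Otherwise $q'[p,q]-q[p',q']$ is non-zero with last coordinate zero, so $Q^{1/n}\le2\lambda'^2/T$. In both cases $\lambda'\gg Q^{1/(2n)}\ge N^{1/(2d)}$. The set $\Lambda\cap W\setminus V$ has no points of length less than $\lambda'$, and $\ll R^n/(\lambda\lambda'^{n-1})$ points of length at most $R$. By Lemma \ref{L1}(a),
\begin{equation}\label{inW}
\EE\sum_{\substack{x\in\cL_j\cap W\setminus V\\|x|\le1}}|x|^{-\sigma}\le\sum_{r\mid N}r^{\sigma-n}\sum_{\substack{u\in\Lambda\cap W\setminus V\\|u|\le r}}|u|^{-\sigma}\ll\frac1{\lambda\lambda'^{n-1}}\sum_{r\mid N}\ \sum_{\lambda'\le2^i\le2r}\Big(\frac{2^i}r\Big)^{n-\sigma}.
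\end{equation}
For $\sigma\le n$ this is $\ll N^{o(1)}/\lambda'\to0$. For $\sigma>n$ it is $\ll T^{-\sigma}\sum_{r\mid N}r^{\sigma-n}\ll\Theta_\alpha$, because $J_n(q)\gg q^n$.
\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)} when $\alpha>0$ and $n\ge2$]
Again $T\to\infty$, so \eqref{law} holds. Let $0<\eps<1$ and $K=\eps Q^{1/n}$. A non-zero vector $[k,b]^*\in\cL_j^*$ of length at most $\eps$ satisfies $0<|k|\le K$ and $\dist(k\cdot(x_0+j/N),\ZZ)\le\eps/Q$. For given $k$, the last condition has probability at most
\begin{equation}\label{onek}
2\eps/Q+\gcd(k,N)/N .
\end{equation}
Hence $\PP(\lambda_1(\cL_j^*)\le\eps)\ll\eps^d+\psi(\eps)$ with $\psi(\eps)=N^{-1}\sum_{0<|k|\le K}\gcd(k,N)$, and
\[
\int_0^1\psi(\eps)\frac{d\eps}{\eps^{\alpha+1}}\ll\frac{Q^{\alpha/n}}N\sum_{s\mid N}\frac{\varphi(s)}{s^\alpha}\sum_{0<|k|\le Q^{1/n}/s}|k|^{-\alpha}\ll\begin{cases}Q^{\alpha/n}/N&(\alpha>n)\\ \varsigma Q\log(2N)/N&(\alpha=n)\\ \varsigma Q/N&(\alpha<n).\end{cases}
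\]
Here $\varsigma=\sum_{s\mid N}\varphi(s)s^{-n}$, so $\varsigma\asymp1$ for $n\ge3$ and $\varsigma\asymp N/\varphi(N)$ for $n=2$. The bound is $O(\Theta_\alpha)$ except when $n=2$ and $\alpha<2$. For that case it suffices to prove
\begin{equation}\label{n2}
\PP(\lambda_1(\cL_j^*)\le\eps)\ll\eps^2\log(2/\eps)\qquad(n=2,\ T\ge1).
\end{equation}

Let $v=[p,q]$, $q\ge0$, be a shortest non-zero vector of $\Lambda$. By Lemma \ref{L3}(b) we need only consider vectors $[k,b]^*$ with $k\cdot p+bq=0$. If $q=0$, then $k$ lies on a fixed line, and \eqref{onek} gives a total $\ll K(\eps/Q+K/N)\ll\eps^2$.

Let $q\ge1$, so that $k$ determines $b$. By Lemma \ref{L1}(b) we may assume that $s=\gcd(k,N)$ divides $b$. Then $k/s$ lies in the lattice $\{k'\in\ZZ^2:k'\cdot p\equiv0\bmod q\}$, of index $q$. So $s\le K$, and there are $\ll K/s+K^2/(s^2q)$ choices of $k$ for each $s$.

Let $\cP$ be the set of primes $\ell>\eps^{-2}$ with $\ell\mid N$ and $\ell\nmid q$. Discard the event that $p+qj\equiv0\bmod\ell$ for some $\ell\in\cP$, which has probability $O(\eps^2)$. Conditionally on $k\cdot j\equiv b\bmod N$, the residues of $j$ modulo the primes $\ell\in\cP$ with $\ell\nmid s$ are independent. Each is uniform on a line in $\mathbb F_\ell^2$ through the discarded point $-p/q$. The remaining probability is therefore
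\[
\ll\sum_{s\mid N,\ s\le K}\frac sN\Big(\frac Ks+\frac{K^2}{s^2q}\Big)\prod_{\ell\in\cP,\ \ell\nmid s}\Big(1-\frac1\ell\Big)\le\frac{K^2}N\bigg(1+\frac1q\sum_{s\mid N}\frac1s\prod_{\ell\in\cP,\ \ell\nmid s}\Big(1-\frac1\ell\Big)\bigg).
\]
The last sum is a product over $\ell\mid N$. Its factors are $1+O(\ell^{-2})$ for $\ell\in\cP$ and at most $(1-1/\ell)^{-1}$ otherwise, so it is $\ll\frac q{\varphi(q)}\log(2/\eps)$. Since $K^2/N=\eps^2/T$, we obtain \eqref{n2}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)$\Rightarrow$(iii)}]
By \eqref{scale}, $M_{\eps\A}(\alpha)=\eps^{-\alpha n/d}M_\A(\alpha)$. Let $\alpha<0$ and let $\A$ be the unit ball about $0$. Then $q_{\min}(j/N,\delta,\eps\A)$ is at most the order of $j/N$ in $\TT^n$. Thus $\limsup\Theta_\alpha\le M_{\eps\A}(\alpha)$, which tends to zero with $\eps$.

Let $\alpha>0$. Let $\rho(j)$ be the length of a shortest non-zero $k\in\ZZ^n$ with $k\cdot j\equiv0\bmod N$. Let $\A_i$ be the ball of radius $1/(2\sqrt n)$ about the $i$th unit vector. For some $i$ we have $0<|k\cdot y|\le2|k|$ for all $y\in\A_i$. If $p/q=j/N+\delta\eps y$ with $y\in\A_i$, then $\delta\eps\,k\cdot y$ is a non-zero element of $q^{-1}\ZZ$. Hence $Q^{1/n}/\rho(j)\le2\eps\max_it_{\eps\A_i}(\cL_j)$. Taking moments gives $\limsup Q^{\alpha/n}\,\EE\rho^{-\alpha}\ll\eps^{\alpha/d}$, and so
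\[
Q^{\alpha/n}\,\EE\rho^{-\alpha}\to0 .
\]
For $n=1$ the left side is $\Theta_\alpha$. For $n\ge2$ we have $\rho\ll N^{1/n}$ by Minkowski's theorem, and $\PP(\rho=1)\ge1/N$. This shows that $T\to\infty$, and settles the case $\alpha\ne n$.

Let $\alpha=n\ge2$ and $N^{1/(4d)}\le K\le N^{1/(2d)}$. For each pair $\pm k'$ of primitive vectors, consider the event that a non-zero multiple of $k'$ of length at most $K$ solves the congruence. Since $k'\cdot j$ is uniform modulo $N$, this event has probability $N^{-1}\sum_{s\mid N,\ s\le K/|k'|}\varphi(s)$. These probabilities add up to
\[
\gg\frac{K^n}N\sum_{s\mid N,\ s\le K}\frac{\varphi(s)}{s^n}\gg\frac{\varsigma K^n}N ,
\]
by the divisor bound. Two independent vectors of length at most $K$ have a non-zero $2\times2$ minor of size at most $K^2$. They therefore both solve the congruence with probability at most $K^2/N^2$. So the pairwise intersections of our events have total probability $\ll K^{2d}/N^2\le1/N$. Bonferroni's inequality gives $\PP(\rho\le K)\gg\varsigma K^n/N$. Integrating against $K^{-n-1}dK$ yields $Q\,\EE\rho^{-n}\gg\Theta_n$.
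\end{proof}

Particular shifts allow much sparser grids. For their moments we have only a sufficient condition.

\begin{prop}\label{Pind}
Suppose $N\to\infty$, $\lambda_1(\Lambda)\gg N^\kappa$ and $\lambda_1(\Lambda^*)\gg N^{-\kappa^*}$, where $0<\kappa\le1/d\le\kappa^*$. Then \eqref{mom} holds for $-n/(1-\kappa)<\Re\alpha<1/\kappa^*$.
\end{prop}

\begin{proof}
As $D\gg N^{n\kappa}$, conditions \eqref{C1}, \eqref{C2} and \eqref{few} hold. So Lemma \ref{L3} applies, and only vectors in $W$ and $v^\perp$ remain. The lattice $\Lambda\cap W$ has $\ll(R/\lambda_1(\Lambda))^n$ non-zero points of length at most $R$. As in \eqref{inW},
\[
\EE\sum_{x\in\cL_j\cap W,\ 0<|x|\le1}|x|^{-\sigma}\le N^{o(1)}\big(N^{-n\kappa}+N^{\sigma(1-\kappa)-n}\big).
\]
This settles $\Re\alpha<0$. It also settles $n=1$, where $\lambda_1(\Lambda)=N\lambda_1(\Lambda^*)$ allows us to assume $\kappa\ge1-\kappa^*$.

For $n\ge2$, Lemma \ref{L1}(b) bounds the corresponding mean for $\cL_j^*\cap v^\perp$ by
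\[
\frac1N\sum_{s\mid N}s^{1-\sigma}\sum_{y\in\Lambda^*\cap v^\perp,\ 0<|y|\le1/s}|y|^{-\sigma}.
\]
Write $\lambda_i^*=\lambda_i(\Lambda^*)$. The number of these $y$ with $|y|\le R$ is $\ll F(R):=\max_{1\le m\le n}R^m/(\lambda_1^*\cdots\lambda_m^*)$. The function $R^{-\sigma}F(R)$ is convex in $\log R$, so its maximum on $[\lambda_1^*,1/s]$ is attained at an endpoint. Now $F(\lambda_1^*)=1$ and $F(1/s)\ll N/(s\lambda_1(\Lambda))$. Only $s\le1/\lambda_1^*$ occur, so the total is at most $N^{o(1)}(N^{\sigma\kappa^*-1}+D^{-1}+N^{-\kappa})$, which tends to zero.
\end{proof}

For example, let $x_0=\xi/N$ with $\xi$ badly approximable, and let $N\delta\le1$. Then $N^{-1/d}\Lambda=\ZZ^dh(\xi)a(QN^{-n/d})$ stays in a compact subset of $X$. So \eqref{mom} holds for all $|\Re\alpha|<n+1$, however slowly $N\to\infty$.

\section{Rational points on horospheres and pigeonhole statistics}\label{secEqui}

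From now on $(N,g)$ is any sequence in $\NN\times G$, with $\cL_j$, $\Lambda$, $W$ and $D$ defined as before.

\begin{prop}\label{Pequi}
If \eqref{C1} and \eqref{C2} hold, then for every bounded continuous $f:\TT^n\times X\to\RR$,
\[
\EE f(j/N,\cL_j)\to\int_{\TT^n\times X}f(x,\cL)\,dx\,d\mu(\cL).
\]
\end{prop}

For $g=h(x_0)a(Q)$ the conditions are also necessary, by the proof of Proposition \ref{Plaw}. The number of Farey points in a pigeonhole is the number of primitive points of $\cL_j$ in a fixed cone. So the pigeonhole statistics of \cite[Proposition 8]{M} converge under the same conditions. For $n\ge2$, the hypothesis $N^n\gg Q^{n+1}$ made there can thus be replaced by $N/Q\to\infty$.

Write $e(x)=\exp(2\pi\mathrm ix)$. Fix $m\in\ZZ^n$, and a real continuous function $f$ on $X$ which is constant outside a compact set and satisfies $\mu(f)=0$, $|f|\le1$. Put
\[
S(N,g)=\EE\,e(m\cdot j/N)f(\cL_j).
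\]
Since the grid equidistributes in $\TT^n$, it suffices to prove that $S(N,g)\to0$. The following two cases are treated in Section \ref{secPrime}.

\begin{prop}\label{Pprime}
We have $S(N,g)\to0$ if either
\begin{enumerate}
\item[(A)] $N$ is prime and $\lambda_1(\Lambda)\to\infty$, or
\item[(B)] $N=\ell^\nu$ with $\ell$ fixed and $\nu\to\infty$, and $\lambda_1(\Lambda)\gg N^{1/d}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pequi}]
Let $N=N_1N_2$. Splitting the grid into cosets of $N_1^{-1}\ZZ^n$ gives
\begin{equation}\label{split}
|S(N,g)|\le\EE\,|S(N_1,h(j/N)g)| .
\end{equation}
The lattice attached to the pair on the right is
\[
\Lambda_j=\Lambda(N_1,h(j/N)g)=\Lambda+\ZZ\,N_2^{-1}[-j,1]\subset\cL_j .
\]
We claim that, for each fixed $R$,
\begin{equation}\label{tight}
\PP(\lambda_1(\Lambda_j)\le R)\le C_d\,\frac{R^d}{N_1}\,\frac N{\varphi(N)}+o(1).
\end{equation}
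Let $W'\subset W$ be the orthogonal complement in $W$ of a shortest non-zero vector of $(\Lambda\cap W)^*$. Suppose $x\in\Lambda_j$ has $0<|x|\le R$, and let $r\mid N_2$ be its order modulo $\Lambda$. We apply Lemma \ref{L1} in three cases.
\begin{itemize}
\item The probability that there is such an $x\notin W$ is
\[
\ll\sum_{r\mid N_2}r^{-n}\frac{(Rr)^d}N=\frac{R^d}{N_1}\sum_{s\mid N_2}\frac1s\le\frac{R^d}{N_1}\,\frac N{\varphi(N)} .
\]
\item If $x\in W\setminus W'$, then $r\mid r_W(j)$. By Lemma \ref{L2} we may assume $r\le D^{1/2}$. This leaves a probability $\ll\sum_{r\le D^{1/2}}r^{-n}(Rr)^n/D\to0$.
\item If $x\in W'$, then $n\ge2$, $r\mid r_{W'}(j)$ and $r\ge\lambda_1(\Lambda)/R$. This has probability at most $\sum_{r\ge\lambda_1(\Lambda)/R}r^{-2}\to0$.
\end{itemize}
This proves \eqref{tight}. After passing to a subsequence, the largest prime factor of $N$ either tends to infinity or is bounded. Let $\eps>0$.

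In the first case let $N_1$ be this prime, so that $N/\varphi(N)\ll\log N_1$. By Proposition \ref{Pprime}(A) there is an $R$ such that $|S(\ell,g')|\le\eps$ for all primes $\ell$ and all $g'$ with $\lambda_1(\Lambda(\ell,g'))>R$. Then \eqref{split} and \eqref{tight} give $\limsup|S(N,g)|\le\eps$.

In the second case $N/\varphi(N)$ is bounded. Along a further subsequence, the exponent of some fixed $\ell$ in $N$ tends to infinity. By Proposition \ref{Pprime}(B) there is a fixed power $N_1$ of $\ell$ such that $|S(N_1,g')|\le\eps$ whenever $\lambda_1(\Lambda(N_1,g'))>R:=\eps N_1^{1/d}$. Now \eqref{split} and \eqref{tight} give $\limsup|S(N,g)|\le\eps+O(\eps^d)$.
\end{proof}

\section{Prime power denominators}\label{secPrime}

We use four known results.
\begin{itemize}
\item \emph{Hecke points} \cite{COU,EO}. The lattices $N^{1/d}\Delta$, where $\Delta\supset\ZZ^d$ and $\Delta/\ZZ^d$ is cyclic of order $N$, equidistribute in $(X,\mu)$ as $N\to\infty$.
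\item \emph{Mixing} \cite{Moore}. A unipotent element of $G$ other than the identity is mixing on $(X,\mu)$.
\item \emph{Expanding horospheres} \cite[Proposition 2.2.1]{KM}. Let $U$ be the horospherical subgroup expanded by the right action of a non-trivial $\RR$-diagonalisable one-parameter subgroup $a_t$. Let $\phi\in C_c(U)$ have integral $1$. Then $\int_Uf(\cL ua_t)\phi(u)\,du\to\mu(f)$ as $t\to\infty$, uniformly for $\cL$ in compact sets.
\item \emph{Weil's bound} \cite{MM}. If $N>H$ is prime and $\Phi$ is a non-constant rational function over $\mathbb F_N$ of degree at most $H$, then $\sum_ue(\Phi(u)/N)\ll_HN^{1/2}$, the poles being omitted.
\end{itemize}

\begin{proof}[Proof of Proposition \ref{Pprime}]
We pass to subsequences freely. In case (A) put $\ell=N$. Let $\cH$ be the set of lattices $\cL\supset\Lambda$ with $\cL/\Lambda$ cyclic of order $N$. It has $N^n(1+\ell^{-1}+\dots+\ell^{-n})$ elements, among them the $N^n$ distinct lattices $\cL_j$. It is invariant under the stabiliser of $\Lambda$ in $G$. Fix a reduced basis $v_1,\dots,v_d$ of $\Lambda$. Its dual basis satisfies $|v_i^*|\asymp1/|v_i|$.

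\medskip\noindent\emph{Step 1: $\cH$ equidistributes.}
If $N^{-1/d}\Lambda$ converges in $X$, then $\cH$ is the translate of a set of Hecke points by a convergent sequence in $G$, and we are done. Otherwise we are in case (A), and we may assume that $\lambda_{i_0+1}(\Lambda)/\lambda_{i_0}(\Lambda)\to\infty$ for some $i_0$.

Each point of $N^{-1}\Lambda\setminus\Lambda$ lies in exactly one member of $\cH$. Let $0\le\psi\in C_c(\RR^d)$. Once $\lambda_1(\Lambda)$ is large,
\[
\frac1{\#\cH}\sum_{\cL\in\cH}\ \sum_{x\in\cL\setminus\{0\}}\psi(x)\le N^{-n}\sum_{x\in N^{-1}\Lambda}\psi(x).
\]
The right side tends to $\int\psi$, since $N^{-1}\Lambda$ has covolume $N^{-n}$ and $\lambda_d(N^{-1}\Lambda)\ll\lambda_1(\Lambda)^{-n}\to0$. By Mahler's criterion the uniform measures on $\cH$ are tight. Any limit $\omega$ satisfies
\[
\int_X\sum_{x\in\cL\setminus\{0\}}\psi(x)\,d\omega(\cL)\le\int_{\RR^d}\psi(x)\,dx .
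\]
Every $G$-translate of $\omega$ satisfies the same inequality, so these translates form a tight family.

We may assume that the vectors $v_i/|v_i|$ converge. Their limits form a basis, because their determinant is bounded away from zero. The stabiliser of $\Lambda$ contains every map which fixes $v_1,\dots,v_{i_0}$ and adds integer combinations of these to $v_{i_0+1},\dots,v_d$. In the normalised basis, the off-diagonal entries of these maps range over grids whose mesh tends to zero. Hence $\omega$ is invariant under the whole group
\[
U=\left\{\begin{pmatrix}1_{i_0}&0\\ *&1_{d-i_0}\end{pmatrix}\right\},
\]
written in the limit basis. This is the horospherical subgroup expanded by a block diagonal group $a_t$. The translate $\omega_t$ of $\omega$ by $a_{-t}$ is also $U$-invariant, so
\[
\omega(f)=\int_X\int_Uf(\cL ua_t)\phi(u)\,du\,d\omega_t(\cL).
\]
Let $t\to\infty$. Since the $\omega_t$ are tight, we get $\omega(f)=\mu(f)$ for all test functions $f$. Thus $\omega=\mu$.

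\medskip\noindent\emph{Step 2: a unipotent symmetry.}
We choose $v=[p,q]\in\Lambda$ and a primitive $v^*\in\Lambda^*$ with $v\cdot v^*=0$ and $|v||v^*|\asymp1$. In case (A) take $v^*=v_d^*$ and let $v$ be a suitable multiple of $v_1$. In case (B) some basis vector $v_i=[p_0,q_0]$ has $\ell\nmid q_0$. Take $v=\ell v_i$, and $v^*=v_{i'}^*$ with $i'\ne i$. The map
\[
\gamma:x\mapsto x+(x\cdot v^*)v
\]
stabilises $\Lambda$. We may assume $\gamma\to\gamma_\infty$, where $\gamma_\infty\ne1$ and $(\gamma_\infty-1)^2=0$.

Put $\beta=\beta(j)=[-j,1]\cdot v^*\in\ZZ$. By \eqref{cyc},
\begin{equation}\label{jt}
\cL_j\gamma^t=\cL_{j(t)},\qquad j(t)\equiv\frac{j-t\beta p}{1+t\beta q}\bmod N,
\end{equation}
whenever the denominator is a unit. In case (B) it always is, so the law of $\cL_j$ is $\gamma$-invariant. In case (A) this law is within $O(1/N)$, in total variation, of the uniform measure on $\cH$. Hence in both cases
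\begin{equation}\label{inv}
\text{the laws of $\cL_j$ and $\cL_j\gamma^t$ differ by $O(1/N)$, uniformly in $t\in\ZZ$.}
\end{equation}

Moreover, the law of $\cL_j$ tends to $\mu$. In case (A) this is Step 1. In case (B), Step 1 shows that any limit is a probability measure bounded by $2\mu$. It is $\gamma_\infty$-invariant, and so equals $\mu$ by ergodicity. (Compare the argument credited to Einsiedler in \cite[Section 4]{M}.) This settles the case $m=0$.

Let now $m\ne0$. Define $\chi$ on $\cH$ by $\chi(\cL_j)=e(m\cdot j/N)$, and $\chi=1$ on the other members. Put $\xi_t=\chi(\cL_j\gamma^t)$. By \eqref{inv} and the uniform continuity of $f$, for every fixed $H$,
\begin{equation}\label{avg}
S(N,g)=\EE\,\frac1H\sum_{t=0}^{H-1}\xi_t\,f(\cL_j\gamma_\infty^t)+o(1).
\end{equation}
We shall see that the sequence $\xi_t$ is either a rotation or asymptotically independent.

\medskip\noindent\emph{Step 3: case {\rm(A)} with $N\mid q$.}
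Here \eqref{jt} gives $\xi_t=\xi_0\,e(-t\beta\,m\cdot p/N)$. Thus $\limsup|S(N,g)|\le\mu(F_H)$, where $F_H$ is the bounded continuous function
\[
F_H(\cL)=\sup_{\vartheta\in\RR}\bigg|\frac1H\sum_{t=0}^{H-1}e(t\vartheta)f(\cL\gamma_\infty^t)\bigg| .
\]
We use the standard proof of the uniform Wiener--Wintner theorem. Put $f_s(\cL)=f(\cL)f(\cL\gamma_\infty^s)$. Van der Corput's inequality gives, for $H_0\le H$,
\[
F_H(\cL)^2\ll\frac1{H_0}\sum_{s=0}^{H_0-1}\bigg|\frac1H\sum_{t=0}^{H-1}f_s(\cL\gamma_\infty^t)\bigg|+\frac{H_0}H .
\]
By the ergodic theorem, $\limsup_{H\to\infty}\mu(F_H^2)\ll H_0^{-1}\sum_{s<H_0}|\mu(f_s)|$. By mixing, this tends to zero as $H_0\to\infty$. Hence $S(N,g)\to0$.

\medskip\noindent\emph{Step 4: independence.}
There remain case (A) with $N\nmid q$, where we put $(p_0,q_0)=(p,q)$, and case (B). We show that $(\xi_0,\dots,\xi_{H-1})$ converges in law to a vector of independent uniform points on the unit circle.

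Define $\ell$-adic integers $A=m\cdot(j+p_0/q_0)$ and $B=\beta q$. Then \eqref{jt} gives
\[
m\cdot j(t)\equiv-\frac{m\cdot p_0}{q_0}+\frac A{1+tB}\bmod N .
\]
Fix integers $c_0,\dots,c_{H-1}$, not all zero. By \eqref{inv} we may replace $\cL_j$ by $\cL_j\gamma^u$ and average over $0\le u<N$. This yields
\begin{equation}\label{weyl}
\bigg|\EE\prod_t\xi_t^{c_t}\bigg|\le\EE\,\bigg|\frac1N\sum_{u\bmod N}e\Big(\frac{\Phi(u)}N\Big)\bigg|+O\Big(\frac HN\Big),\qquad\Phi(u)=\sum_t\frac{c_tA}{1+(u+t)B},
\end{equation}
with poles omitted. By Weyl's criterion it suffices to show that the right side tends to zero.

In case (A), $AB\not\equiv0\bmod N$ outside an event of probability $O(1/N)$, since $m\ne0$ and $v^*$ is primitive. For large $N$ the non-zero terms of $\Phi$ then have distinct poles, and Weil's bound applies.

In case (B), fix $i\geq1$. Outside an event of probability $O(\ell^{-i})$, the pair $(A,B)$ lies in the compact set $\Omega\subset\ZZ_\ell\times\ell\ZZ_\ell$ on which neither coordinate is divisible by $\ell^i$. For $u,z\in\ZZ_\ell$ we have
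\[
\Phi(u+\ell^{\lceil\nu/2\rceil}z)\equiv\Phi(u)+\ell^{\lceil\nu/2\rceil}z\,\Phi'(u)\bmod\ell^\nu .
\]
Summing over $z$ bounds the inner average in \eqref{weyl} by the Haar measure of the set $\{u\in\ZZ_\ell:\ell^{\lfloor\nu/2\rfloor}\mid\Phi'(u)\}$. This measure is a locally constant function of $(A,B)\in\Omega$. It decreases to zero as $\nu\to\infty$, because $\Phi'$ is a non-zero rational function. By Dini's theorem the convergence is uniform on $\Omega$. Now let $i\to\infty$.

\medskip\noindent\emph{Step 5: zero entropy.}
Fix $\eps>0$ and a compact set $\mathcal K\subset X$ whose interior has measure greater than $1-\eps$. For $0\le t<H$, conjugation by $\gamma_\infty^t$ has norm $O(H^2)$. Cover $\mathcal K$ by balls of radius $cH^{-2}$, with $c=c(\eps)$ small, and use the uniform continuity of $f$. We obtain a set $\mathcal N\subset X$ of $O_\eps(H^{2d^2})$ points with the following property: for each $\cL\in\mathcal K$ there is $\cL'\in\mathcal N$ such that $|f(\cL\gamma_\infty^t)-f(\cL'\gamma_\infty^t)|\le\eps$ for $0\le t<H$. By \eqref{avg} and Steps 2 and 4,
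\[
\limsup|S(N,g)|\le2\eps+\int_{\TT^H}\max_{\cL'\in\mathcal N}\bigg|\frac1H\sum_{t=0}^{H-1}e(\vartheta_t)f(\cL'\gamma_\infty^t)\bigg|\,d\vartheta .
\]
By Hoeffding's inequality, each of these averages exceeds $\eps$ in modulus on a set of measure at most $4\exp(-\eps^2H/4)$. Since $\#\mathcal N$ grows polynomially, the integral is at most $2\eps$ for large $H$. As $\eps$ was arbitrary, $S(N,g)\to0$.
\end{proof}

\end{document}
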